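\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip,fullpage}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ol}[1]{\overline{#1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\emptyset}{\varnothing}

\title{Incomparable uncomplemented families:\\ a short counting proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hilton conjectured in 1976 that pairwise incomparable, uncomplemented families $\cA_1,\dots,\cA_k\subseteq 2^{[n]}$ have total size at most $2^{n-1}$. This was recently proved by Peng, Yan and Zhao, and by B\"ottcher, Noohi, Skokan and Talbot, who also obtained the sharp bound $2^{n-1}-1$ when three of the families are non-empty. We give a short elementary proof of both bounds, in which complementation is carried out one coordinate at a time and a weighted count is seen never to decrease. The same method gives a short proof of the bound $2^{n-1}-2$ of B\"ottcher, Noohi, Skokan and Talbot for $k\ge3$ families of which every two share a complementary pair.
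\end{abstract}

\section{Introduction}

We say that $\cA_1,\dots,\cA_k\subseteq 2^{[n]}$ are \emph{pairwise incomparable} if no member of one family is a subset of a member of another. In particular, such families are disjoint. When each family consists of a single set we have an antichain, and Sperner's theorem \cite{Sperner} gives $k\le\binom{n}{\lfloor n/2\rfloor}$. For two families of arbitrary size, Seymour \cite{Seymour} proved that $|\cA_1|^{1/2}+|\cA_2|^{1/2}\le 2^{n/2}$. The largest total size of non-empty pairwise incomparable families was later studied by Gerbner, Lemons, Palmer, Patk\'os and Sz\'ecsi \cite{GLPPS} and by Behague, Kuperus, Morrison and Wright \cite{BKMW}.

A family is \emph{uncomplemented} if it never contains both a set $X$ and its complement $\ol X=[n]\setminus X$. One such family has at most $2^{n-1}$ members, and Hilton \cite{Hilton} showed that two incomparable ones together can do no better. Kleitman's review \cite{Review} of that paper gives a second proof, by the Harris--Kleitman inequality \cite{Harris,Kleitman}, and records the following conjecture of Hilton.

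\begin{conjecture}\label{conj}
If $\cA_1,\dots,\cA_k\subseteq 2^{[n]}$ are uncomplemented and pairwise incomparable, then
\[
\sum_{i=1}^k|\cA_i|\le 2^{n-1}.
\]
\end{conjecture}

After partial results of Liu and Zhao \cite{LZ} and of Peng and Zhao \cite{PZ}, two proofs appeared in November 2026. Peng, Yan and Zhao \cite{PYZ} construct a matrix of rank $2^{n-1}$, over a field of rational functions, which vanishes at incomparable pairs and has a non-zero principal minor on every uncomplemented family. They conjecture that the bound drops by one for $3\le k\le n$ non-empty families. B\"ottcher, Noohi, Skokan and Talbot \cite{BNST} argue by induction, following the components of the comparability graph of a convex hull. With a considerably longer analysis of equality, they prove this stronger statement as well.

\begin{theorem}[\cite{BNST}]\label{main}
Suppose that $\cA_1,\dots,\cA_k\subseteq 2^{[n]}$ are uncomplemented and pairwise incomparable, and that at least three of them are non-empty. Then
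\[
\sum_{i=1}^k|\cA_i|\le 2^{n-1}-1.
\]
\end{theorem}

\begin{proposition}[\cite{BNST,PYZ}]\label{tight}
Whenever $3\le k\le n$, the bound in Theorem~\ref{main} is attained by $k$ non-empty families.
\end{proposition}

Following \cite{BNST}, call the families \emph{non-degenerate} if for all $i\ne j$ some member of $\cA_i$ has its complement in $\cA_j$.

\begin{theorem}[\cite{BNST}]\label{nondeg}
Suppose that $k\ge3$ and that $\cA_1,\dots,\cA_k\subseteq 2^{[n]}$ are uncomplemented, pairwise incomparable and non-degenerate. Then
\[
\sum_{i=1}^k|\cA_i|\le 2^{n-1}-2.
\]
\end{theorem}

Our contribution is a simpler proof of these results. We prove Conjecture~\ref{conj} in Section~\ref{sec:conj}, Theorem~\ref{main} in Section~\ref{sec:main} and Theorem~\ref{nondeg} in Section~\ref{sec:nondeg}. The whole proof of Theorem~\ref{main} consists of four lemmas of a few lines each. It quotes no outside result and needs no linear algebra, convex hulls or comparability graphs. The bound comes from writing a count of complementary pairs as a sum of non-negative terms, and strictness comes from finding one positive term.

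Several ingredients have precedents. The colourings used below are the partitions in Gladkov's strong Harris--Kleitman inequality \cite{Gladkov}. Lemma~\ref{flip} is a version of that inequality for complementary pairs, and Lemma~\ref{local} is a pointwise form of the last step of his induction.\footnote{A remark commented out in the arXiv source of \cite{Gladkov} also asserts, without proof, that equality in his inequality allows only two colours; compare Lemma~\ref{equality}.} Lemma~\ref{flip} is also a close relative of \cite[Lemma~3.2]{BNST}. Changing one coordinate at a time is a standard approach to correlation inequalities; see \cite{KKM} for a related monotonicity under noise. In Section~\ref{sec:nondeg}, the ideas of passing to a half of the cube where equality holds and of splitting $[n]$ into three parts come from \cite[Section~5]{BNST}.

\section{Preliminaries}

Throughout, $n,k\ge1$. We write $X+x$ for $X\cup\{x\}$, $X-x$ for $X\setminus\{x\}$, and $\triangle$ for symmetric difference.

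Order the set $L=\{\bot,1,\dots,k,\top\}$ by $\bot<i<\top$ for each $i\in[k]$, with $1,\dots,k$ mutually incomparable. We call $1,\dots,k$ the \emph{colours}. A \emph{colouring} is a map $f\colon 2^{[n]}\to L$ such that $f(X)\le f(Y)$ whenever $X\subseteq Y$. For $a,b\in L$ put
\[
w(a,b)=\begin{cases}
\phantom{-}1&\text{if }\{a,b\}=\{\bot,\top\},\\
-1&\text{if $a$ and $b$ are distinct colours},\\
\phantom{-}0&\text{otherwise},
\end{cases}
\]
and for a colouring $f$ define the integer
\[
\delta(f)=\sum_{\{X,\ol X\}}w\bigl(f(X),f(\ol X)\bigr),
\]
where the sum is over the $2^{n-1}$ unordered complementary pairs.

A \emph{step} $a\to a'$ is a pair of elements $a\le a'$ of $L$. For two steps, set
\[
t(a\to a',\,b\to b')=w(a,b')+w(a',b)-w(a,b)-w(a',b').
\]

\begin{lemma}\label{local}
The function $t$ is non-negative. Moreover, for all colours $i$ and $j$,
\begin{equation}\label{values}
\begin{aligned}
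t(\bot\to i,\,\bot\to j)&=\mathbf 1_{i\ne j},\qquad &
t(i\to\top,\,j\to\top)&=\mathbf 1_{i\ne j},\\
t(\bot\to i,\,j\to\top)&=\mathbf 1_{i=j}, &
t(\bot\to i,\,\bot\to\top)&=1.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
By definition, the four left-hand sides equal $-w(i,j)$, $-w(i,j)$, $1+w(i,j)$ and $w(\bot,\top)$, which gives \eqref{values}. The function $t$ is symmetric in its two steps, vanishes if one of them is of the form $a\to a$, and satisfies $t(\bot\to\top,s)=t(\bot\to i,s)+t(i\to\top,s)$ for every step $s$. So each of its values is zero or a sum of values from \eqref{values}.
\end{proof}

\section{Proof of Conjecture \ref{conj}}\label{sec:conj}

We first show that $\delta(f)\ge0$, and then that the total size of the families is at most $2^{n-1}-\delta(f)$ for a suitable $f$. Given a colouring $f$, write $\partial_x(X)$ for the step $f(X)\to f(X+x)$, where $x\notin X$, and define
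\[
\Phi(S)=\sum_{X\subseteq[n]}w\bigl(f(X),f(X\triangle S)\bigr)\qquad(S\subseteq[n]).
\]
Thus $\Phi(\emptyset)=0$ and $\Phi([n])=2\delta(f)$.

\begin{lemma}\label{flip}
For every colouring $f$, the function $\Phi$ is non-decreasing under inclusion, and so $\delta(f)\ge0$. If $\delta(f)=0$, then
\begin{equation}\label{zero}
t\bigl(\partial_x(X),\partial_x(Y)\bigr)=0\qquad\text{for all }x\in[n]\text{ and }X,Y\subseteq[n]-x.
\end{equation}
\end{lemma}

\begin{proof}
Let $x\notin S$. For $X\subseteq[n]-x$ and $Y=X\triangle S$, the sum $\Phi(S)$ matches $X$ with $Y$ and $X+x$ with $Y+x$, whereas $\Phi(S+x)$ matches $X$ with $Y+x$ and $X+x$ with $Y$. Therefore
\[
\Phi(S+x)-\Phi(S)=\sum_{X\subseteq[n]-x}t\bigl(\partial_x(X),\partial_x(X\triangle S)\bigr),
\]
and every term is non-negative by Lemma~\ref{local}. If $\delta(f)=0$, then $\Phi$ is identically zero, so all these terms vanish. Taking $S=X\triangle Y$ gives \eqref{zero}.
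\end{proof}

\begin{lemma}\label{count}
Let $\cA_1,\dots,\cA_k\subseteq2^{[n]}$ be uncomplemented and pairwise incomparable. There is a colouring $f$ which gives colour $i$ to every member of $\cA_i$, for each $i$, and satisfies
\[
\sum_{i=1}^k|\cA_i|\le 2^{n-1}-\delta(f).
\]
The inequality is strict if $f(X)=f(\ol X)\in\{\bot,\top\}$ for some $X$.
\end{lemma}

\begin{proof}
Consider which of the families have a member contained in $X$. Put $f(X)=\bot$ if none does, $f(X)=i$ if only $\cA_i$ does, and $f(X)=\top$ if at least two do. This is a colouring, and incomparability gives $f=i$ on $\cA_i$. Let $\cG=\bigcup_i\cA_i$. For every complementary pair,
\[
\bigl|\cG\cap\{X,\ol X\}\bigr|\le 1-w\bigl(f(X),f(\ol X)\bigr).
\]
Indeed, if both sets lie in $\cG$ then they lie in different families, so $w=-1$, and if exactly one does then it has a colour, so $w\le0$. If neither does, we just use $w\le1$. Summing over all pairs proves the bound. A pair with $f(X)=f(\ol X)\in\{\bot,\top\}$ contributes $0$ on the left and $1$ on the right.
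\end{proof}

\begin{proof}[Proof of Conjecture \ref{conj}]
Combine Lemmas~\ref{flip} and~\ref{count}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

It remains to see that three colours cannot be reconciled with \eqref{zero}.

\begin{lemma}\label{equality}
Let $f$ be a colouring with $\delta(f)=0$.
\begin{enumerate}
\item[(i)] If $Z$ is a maximal set with $f(Z)=\bot$, and $f$ uses the colour $i$, then $f(Z+x)=i$ for some $x\notin Z$.
\item[(ii)] The colouring $f$ uses at most two colours.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take a minimal set $A$ of colour $i$. As $f(Z)=\bot$, there is some $x\in A\setminus Z$. Minimality of $A$ gives $f(A-x)=\bot$, and maximality of $Z$ gives $f(Z+x)\ne\bot$. Applying \eqref{zero} to $A-x$ and $Z$, we get $t(\bot\to i,\,\bot\to f(Z+x))=0$. By \eqref{values}, this forces $f(Z+x)=i$.

(ii) Suppose that $f$ uses three colours, say $1$, $2$ and $3$. Then $f(\emptyset)=\bot$, so a set $Z$ as in (i) exists, and there are $x_1,x_2,x_3\notin Z$ with $f(Z+x_i)=i$. The sets $Z+x_2+x_1$ and $Z+x_3+x_1$ each contain sets of two different colours, so both have value $\top$. Hence
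\[
t\bigl(\partial_{x_1}(Z+x_2),\partial_{x_1}(Z+x_3)\bigr)=t(2\to\top,\,3\to\top)=1,
\]
contrary to \eqref{zero}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The colouring $f$ from Lemma~\ref{count} uses at least three colours. By Lemmas~\ref{flip} and~\ref{equality}, the integer $\delta(f)$ is positive, so $\sum_i|\cA_i|\le 2^{n-1}-\delta(f)\le2^{n-1}-1$.
\end{proof}

For completeness we recall the extremal example from \cite{BNST}.

\begin{proof}[Proof of Proposition \ref{tight}]
For $i<k$, let $\cA_i$ have the single member $\{i,n\}$. Let $\cA_k$ consist of all subsets of $[n-1]$ other than $\emptyset,\{1\},\dots,\{k-1\}$. These families are non-empty and uncomplemented. No member of $\cA_k$ contains $n$ or is a subset of $\{i,n\}$ with $i<k$, so they are pairwise incomparable. Their total size is $(k-1)+(2^{n-1}-k)=2^{n-1}-1$.
\end{proof}

\section{Proof of Theorem \ref{nondeg}}\label{sec:nondeg}

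Call a colouring $f$ \emph{non-degenerate} if for all distinct colours $i,j\in[k]$ there is a set $X$ with $f(X)=i$ and $f(\ol X)=j$. The \emph{dual} of $f$ is the colouring obtained from $X\mapsto f(\ol X)$ by exchanging the values $\bot$ and $\top$. The hypotheses and conclusion of the next lemma are unchanged on passing to the dual.

\begin{lemma}\label{extra}
Let $k\ge3$ and let $f$ be a non-degenerate colouring with $\delta(f)=1$. Then $f(X)=f(\ol X)\in\{\bot,\top\}$ for some $X$.
\end{lemma}

\begin{proof}
Since three colours are used, $n\ge3$. Each $x\in[n]$ splits the cube into two halves, $\{X:x\notin X\}$ and $\{X:x\in X\}$. Regard the restrictions $f_0,f_1$ of $f$ to these halves as colourings of $2^{[n]-x}$. By Lemma~\ref{flip},
\[
2\delta(f_0)+2\delta(f_1)=\Phi([n]-x)\le\Phi([n])=2,
\]
so we may choose a half $\cH_x$ on which $\delta=0$. At most two colours appear in $\cH_x$, by Lemma~\ref{equality}(ii). As $\cH_x$ meets every complementary pair, non-degeneracy allows at most one colour to be missing from it. Thus $k=3$ and exactly one colour is missing. Let $N_i$ be the set of those $x$ for which the missing colour is $i$, so that $[n]=N_1\sqcup N_2\sqcup N_3$.

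Call $x$ \emph{positive} if $\cH_x=\{X:x\notin X\}$, and \emph{negative} otherwise. We have the following two facts.
\begin{enumerate}
\item[(a)] A set of colour $i$ contains every positive element of $N_i$ and no negative element of $N_i$.
\item[(b)] If $x\notin N_i$, then a set in $\cH_x$ with value $\bot$ contains no negative element of $N_i$.
\end{enumerate}
Here (a) restates the definitions. For (b), Lemma~\ref{equality}(i) applied in $\cH_x$ shows that the set is contained in a set of colour $i$, and we then use (a).

Suppose that $y\in N_i$ is negative and $x\in N_j$ is positive, where $i\ne j$. Take $B\in\cH_y$ of colour $j$. Then $y\in B$, and $x\in B$ by (a). The set $B-x$ lies in $\cH_x$, so it does not have colour $j$ and must have value $\bot$. Since it contains $y$, this contradicts (b). Hence elements of different parts have the same sign. By non-degeneracy each colour is given to at least two sets, so (a) shows that no $N_i$ is all of $[n]$. It follows that all elements have the same sign. Passing to the dual, with each $\cH_x$ replaced by the opposite half, reverses the signs, so we may assume that all elements are negative.

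Now (a) says that sets of colour $i$ avoid $N_i$, and (b) says that sets with value $\bot$ meet at most one part. So every set meeting all three parts has value $\top$. It suffices to prove that each part has at least two elements, since we can then form $X$ by choosing one element from each.

By symmetry we need only consider $N_3$. Take $A$ and $B$ with
\[
f(A)=1,\qquad f(B)=3,\qquad f(\ol A)=f(\ol B)=2.
\]
Then $A$ avoids $N_1$, and $B$ contains $N_2$. Since $A\not\subseteq B$, the set $A$ must meet $N_3$. The same argument with the colours $1$ and $2$ exchanged shows that $\ol A$ meets $N_3$. Hence $|N_3|\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nondeg}]
The colouring $f$ from Lemma~\ref{count} is non-degenerate, and $\delta(f)\ge1$ by Lemmas~\ref{flip} and~\ref{equality}. If $\delta(f)\ge2$, then Lemma~\ref{count} gives the bound. If $\delta(f)=1$, then Lemma~\ref{extra} shows that the inequality in Lemma~\ref{count} is strict, and again $\sum_i|\cA_i|\le2^{n-1}-2$.
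\end{proof}

\section{Conclusion}

The connection with Gladkov's inequality can be made explicit. Summing $\Phi(S)\ge0$ over all $S$ gives
\[
|f^{-1}(\bot)|\,|f^{-1}(\top)|\ge\sum_{1\le i<j\le k}|f^{-1}(i)|\,|f^{-1}(j)|,
\]
which is \cite[Theorem~2.1]{Gladkov} for the uniform measure. Hilton's conjecture comes instead from the single term $S=[n]$.

We end with an example showing that Theorem~\ref{nondeg} is tight for $n=4$. The families
\[
\cA_1=\{12,13\},\qquad \cA_2=\{14,34\},\qquad \cA_3=\{23,24\}
\]
are uncomplemented, pairwise incomparable and non-degenerate, and their total size is $6=2^{3}-2$. For $n\ge6$, an example of total size $2^{n-1}-4$ is given in \cite{BNST}. We have not determined the exact maximum in that range.

\end{document}
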